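\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

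\title{Secret-Key Capacity of Lossy Optical Channels without a Reference Frame: Optimality of Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secret-key capacity of a lossy quantum optical link is determined when the terminals share no phase or polarization reference. The link has $M$ modes. In each coherence block of $T$ time slots, the modes are mixed by a uniformly random unitary matrix and attenuated by a random transmissivity $\eta$. Neither quantity is known to the terminals, who may use arbitrary quantum operations and two-way public discussion. With unlimited power the capacity equals $\sum_{i=1}^{\min(M,T)}(1-i/T)\,\E[-\log(1-\eta)]$ per slot, for every $M$, every $T$ and every law of $\eta$, and the strong converse holds. The two-way quantum capacity has the same value. Capacity is achieved by separating training from randomness sharing, with one pilot per mode and the pilots placed along a diagonal. The customary frame, in which all training precedes the data, is strictly suboptimal for $M\ge2$ and $T\ge3$. For $M=1$, and for $T=2$, we also obtain the capacity at every finite power.
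\end{abstract}

\section{Introduction}

An optical link of transmissivity $\eta$ supports $-\log(1-\eta)$ secret bits per mode, and no repeaterless protocol can do better~\cite{PGBL,PLOB}. This formula is the standard benchmark for quantum key distribution. It presumes that the terminals agree on the phase and polarization of every mode. In a real link these drift, and they must be tracked over the link itself, as in pilot-aided continuous-variable systems~\cite{Qi,Soh}, or avoided by coding into decoherence-free subsystems~\cite{Boileau,BRS}.

The price of the missing reference has not been known. Loss alone~\cite{PLOB} and phase noise alone~\cite{LamiWilde} both admit exact capacity formulas. Their combination is a non-Gaussian channel whose capacities were left open in~\cite{LamiWilde}, and later work gives bounds and positivity criteria~\cite{Leviant,Mele}. The usual model for a missing reference holds a uniformly random phase constant over a block of $T$ slots. It was studied in~\cite{Fanizza,Zhuang}, which bound its classical, entanglement-assisted and quantum capacities. For secret keys with $M$ modes and unlimited power, the best upper bound that we know of reveals the reference for free, and gives $MT$ times the single-mode capacity per block. This leaves open whether a quantum protocol can avoid the overhead of pilots, and how large that overhead must be when polarization or spatial modes are mixed as well.

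We answer both questions using an idea that Khisti~\cite{Khisti} developed for classical wireless channels. He splits each coherence block into a pilot and a randomness-sharing phase. The second phase carries i.i.d.\ symbols that are not adapted to the channel, and the key is extracted afterwards by reconciling on the receiver's observations. His converse removes the channel uses of an interactive protocol one at a time and charges each a concave function of its power. At high power his bounds differ by a term of order $1/T$. We show that on the optical channel this separation is \emph{exactly} optimal, for every coherence period.

Both halves of the argument need a new ingredient. In the coding scheme, the shared randomness consists of halves of entangled pairs, and a mode starts to carry them as soon as its own pilot has been sent. The pilot powers decrease steeply from one mode to the next, so that later pilots do not disturb the modes already in use. For $T\ge M$ the overhead is $M(M+1)/2$ of the $MT$ mode uses, in place of the $M^2$ familiar from non-coherent multi-antenna channels~\cite{ZhengTse}. In the converse, conditional mutual information is replaced by an operator inequality. We show that the transmitter may be confined to highest-weight states. We then expand these states over random orthonormal frames in $\C^T$. The $i$th vector of such a frame has $T-i$ complex degrees of freedom up to phase, which is the number of slots left after the $i$th pilot.

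Among other related works, key generation from shared randomness originates in~\cite{Maurer,AC}. The power-constrained capacity of the pure-loss channel was recently found in~\cite{Pirandola26,Falco}, and that of the dephasing channel in~\cite{ArqandSmith}. Reference~\cite{PS26} uses teleportation within photon-number sectors to solve multimode loss and publicly revealed fading, and bounds the capacity when the fading is unobserved. Reference~\cite{Catalano} identifies an unknown transmissivity with a coherent probe. These works on loss assume a shared reference. Our finite-power formula for $M=1$ also rests on photon-number sectors and is close in spirit to~\cite{Pirandola26,PS26}; the frame expansion is what handles $M\ge2$. We borrow the privacy test from~\cite{HHHO,WTB} and the comparison with an entanglement-breaking channel from~\cite{CMH}. Steeply graded input powers appear in the classical work~\cite{Lapidoth}.

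\section{System Model and Main Results}
\label{sec:model}

Terminal $A$ transmits to terminal $B$ in coherence blocks of $T\ge2$ slots, with $M$ optical modes in each slot. Let $\cF$ be the Fock space of one block. Its coherent states $\ket{X}$ are indexed by matrices $X\in\C^{M\times T}$. Mode mixing by $U\in\mathrm U(M)$ and loss with transmissivity $\eta\in[0,1]$ act as
\begin{align}
\Gamma(U)\ket{X}&=\ket{UX},\\
V_\eta\ket{X}&=\ket{\sqrt{\eta}\,X}_B\otimes\ket{\sqrt{1-\eta}\,X}_E .
\end{align}
Put $\cL_\eta(\rho)=\Tr_E V_\eta\rho V_\eta^\dagger$. One block of the channel is
\begin{align}
\cN(\rho)=\E\left[\Gamma(U)\,\cL_\eta(\rho)\,\Gamma(U)^\dagger\right],
\label{eq:channel}
\end{align}
where $U$ is Haar distributed and $\eta$ is independent of $U$, with an arbitrary law. Blocks are independent. The terminals know the law of $(\eta,U)$ but not its realizations. Thus $M=1$ describes a missing phase reference, and $M=2$ describes missing phase and polarization references. The eavesdropper holds the whole environment of an isometric extension of $\cN$, which includes the lost light and gives access to $(\eta,U)$. Logarithms are to base two.

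\begin{defn}[Secret-Key Capacity]
A protocol uses $K$ blocks and starts from a product state. Before, between and after the blocks, the terminals apply arbitrary local quantum operations and exchange finitely many public messages from countable alphabets. The expected number of transmitted photons is at most $KTP$. The terminals finally output keys in $\{1,\dots,d\}$. The protocol has error at most $\eps$ if the joint state of the two keys and the eavesdropper, who also holds the transcript, is within trace distance $\eps$ of $\frac1d\sum_x\proj{xx}\otimes\tau$ for some state $\tau$. The capacity $C(P)$ is the supremum of the rates $\frac{1}{KT}\log d$ attainable with $\eps\to0$ as $K\to\infty$. We write $C(\infty)$ when no power constraint is imposed. \hfill$\Box$
\end{defn}

Our results are expressed through $L=\min(M,T)$ and
\begin{align}
\kappa=\sum_{i=1}^{L}(T-i),\qquad \gamma=\E[-\log(1-\eta)]\in[0,\infty].
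\end{align}
For integers $j,n\ge0$ we also define
\begin{align}
r_j(n)=\log\binom{n+j}{j}-\E\left[\log\binom{n-m+j}{j}\right],
\label{eq:r}
\end{align}
where $m$ is binomial with parameters $(n,\eta)$ given $\eta$. We extend $r_j$ to real $n\ge0$ by linear interpolation.

\subsection{Upper Bound}

\begin{thm}
\label{thm:ub}
For every finite $P$,
\begin{align}
C(P)\le R^+(P)=\frac1T\max\ \sum_{i=1}^L r_{T-i}(N_i),
\label{eq:ub}
\end{align}
where the maximum is over $N_i\ge0$ with $\sum_iN_i\le TP$. Without a power constraint, every sequence of protocols whose rates stay above a constant larger than $\kappa\gamma/T$ has error tending to one as $K\to\infty$.
\end{thm}

\begin{remark}
The $i$th term of~\eqref{eq:ub} is the key per block of a single-mode link with coherence period $T-i+1$ (see Corollary~\ref{cor:cap}). Unknown mixing therefore acts as if it shortened the block of each successive mode by one more slot. \hfill$\Box$
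\end{remark}

Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub}.

\subsection{Lower Bound - High Power}

Table~\ref{tab:frame} shows the transmission scheme. Mode $i$ is dark before slot $i$, carries a pilot in slot $i$, and is used for randomness sharing in the remaining $T-i$ slots. Terminal $B$ learns the columns of $U$ in succession. Terminal $A$ never adapts its input, and all public messages go from $B$ to $A$.

\begin{table}[t]
\caption{One block for $M=3$ and $T=5$. The $a_i$ are pilot amplitudes, $a_1\gg a_2\gg a_3\gg1$, and $\star$ is half of an entangled pair.}
\label{tab:frame}
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
Mode / Slot & 1 & 2 & 3 & 4 & 5\\\hline
1 & $a_1$ & $\star$ & $\star$ & $\star$ & $\star$\\\hline
2 & 0 & $a_2$ & $\star$ & $\star$ & $\star$\\\hline
3 & 0 & 0 & $a_3$ & $\star$ & $\star$\\\hline
\end{tabular}
\end{table}

\begin{thm}
\label{thm:lb}
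For every $R<\kappa\gamma/T$, the separation scheme with a sufficiently large finite power distills maximally entangled qubit pairs, and hence secret bits, at rate $R$.
\end{thm}

Theorem~\ref{thm:lb} is proved in Section~\ref{sec:lb}.

\subsection{Lower Bound - Finite Power}

At finite power the pilots are noisy. Terminal $A$ can then share randomness in a sector of fixed photon number, on which the unknown phase has no effect.

\begin{thm}
\label{thm:finite}
For every $M$ and every finite $P$, maximally entangled qubit pairs can be distilled at any rate below $\frac1T r_{T-1}(TP)$.
\end{thm}

Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}. Since $r_0=0$ and each $r_j$ is non-decreasing (Lemma~\ref{lem:r} below), the three theorems combine as follows.

\begin{corol}
\label{cor:cap}
For all $M\ge1$, all $T\ge2$ and every law of $\eta$,
\begin{align}
C(\infty)=\lim_{P\to\infty}C(P)
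=\left(L-\frac{L(L+1)}{2T}\right)\gamma,
\label{eq:cap}
\end{align}
with a strong converse. If $M=1$ or $T=2$, then for every finite $P$,
\begin{align}
C(P)=\frac1T\,r_{T-1}(TP).
\label{eq:capP}
\end{align}
The same formulas give the capacity for entanglement distribution, which by teleportation is the two-way quantum capacity.
\end{corol}

\begin{remark}
Modes beyond the first $T-1$ do not increase~\eqref{eq:cap}; compare~\cite{MH} for classical fading. Also, terminal $B$ can always apply a Haar unitary of its own and forget it. The Haar law is therefore the least favorable law of $U$, and~\eqref{eq:cap} is the largest rate that can be guaranteed when this law is unknown. \hfill$\Box$
\end{remark}

\subsection*{Numerical Comparison}

Table~\ref{tab:num} compares~\eqref{eq:cap} with the capacity when the channel is revealed, and with the customary frame, which trains $j\le L$ modes for $j$ slots before sending any data. That frame has $j(T-j)$ data positions. This is less than $\kappa$ for every $j$ once $M\ge2$ and $T\ge3$, and the ratio approaches one half for large $M=T$.

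For the effect of finite power, take $M=1$, $T=2$ and $\eta=1/2$. With an average of $1$, $2$ and $4$ photons per block,~\eqref{eq:capP} gives $0.500$, $0.689$ and $0.832$ bits per block. The limit is one bit.

\begin{table}[t]
\caption{High-power rates per slot, in units of $\gamma$}
\label{tab:num}
\centering
\begin{tabular}{|c|c|c|c|}\hline
$(M,T)$ & Customary frame & Capacity & Channel revealed\\\hline
$(1,2)$ & $0.5$ & $0.5$ & $1$\\\hline
$(2,3)$ & $0.67$ & $1$ & $2$\\\hline
$(2,10)$ & $1.6$ & $1.7$ & $2$\\\hline
$(6,6)$ & $1.5$ & $2.5$ & $6$\\\hline
$(6,20)$ & $4.2$ & $4.95$ & $6$\\\hline
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{thm:ub}}
\label{sec:ub}

We split the channel into branches and dominate each branch by a multiple of a measure-and-prepare map. We then replace the blocks of a protocol one at a time. The accumulated multiples bound the size of the key.

The subspace of $\cF$ with $n_i$ photons in mode $i$, summed over the slots, is
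\begin{align}
\cH_n=\bigotimes_i\Sym^{n_i}(\C^T).
\end{align}
For a tuple $x=(x_1,x_2,\dots)$ of vectors in $\C^T$, put $\ket{x;n}=\bigotimes_i x_i^{\otimes n_i}$. These vectors span $\cH_n$.

\subsection{Reduction to Highest-Weight Inputs}

Let $c_{it}$ be the annihilation operator of mode $i$ in slot $t$. The generators of $\Gamma$ are $G_{ji}=\sum_t c_{jt}^\dagger c_{it}$. Define
\begin{align}
\cW_\la=\{\phi\in\cH_\la:\ G_{ji}\phi=0\text{ for all }j<i\}.
\end{align}
Up to a constant, $\ip{x;\la}{\phi}$ is the Bargmann function of $\phi$ in the variables $\bar x_{it}$, on which $G_{ji}$ acts as $\sum_t\bar x_{jt}\,\partial/\partial\bar x_{it}$. Hence every $\phi\in\cW_\la$ has the following property:
\begin{align}
\ip{x;\la}{\phi}\text{ is invariant under }x_i\mapsto x_i+zx_j,
\label{eq:tri}
\end{align}
for all $j<i$ and $z\in\C$. If $M>T$, generic $x_1,\dots,x_T$ span $\C^T$, so~\eqref{eq:tri} shows that the function does not depend on the later vectors. Thus $\cW_\la\ne0$ forces $\la_i=0$ for $i>L$, and from now on all tuples have length $L$.

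We use complete reducibility and the theorem of the highest weight~\cite{GW}. Each irreducible summand of $\Gamma$ contains exactly one line annihilated by all $G_{ji}$ with $j<i$, and the eigenvalues $\la_i$ of the $G_{ii}$ on this line determine the summand up to equivalence. Consequently
\begin{align}
\cF\cong\bigoplus_\la\cV_\la\otimes\cW_\la,
\end{align}
where $\Gamma$ acts only on the inequivalent irreducible spaces $\cV_\la$. The subspace $\cW_\la\subset\cF$ corresponds to $h_\la\otimes\cW_\la$ for a unit vector $h_\la\in\cV_\la$. The summand $\la$ has $\sum_i\la_i$ photons. With $\Pi_\la$ the projector onto it, let
\begin{align}
\cR_\la(\rho)=\proj{h_\la}\otimes\Tr_{\cV_\la}(\Pi_\la\rho\Pi_\la).
\end{align}
The sum $\cR=\sum_\la\cR_\la$ is a channel.

Let $\cT$ denote the Haar average of conjugation by $\Gamma(U)$. By Schur's lemma, $\cT$ is given by the same formula as $\cR$, with $\proj{h_\la}$ replaced by the maximally mixed state of $\cV_\la$. So $\cT\circ\cR=\cT$. Since $\cT$ commutes with $\cL_\eta$,
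\begin{align}
\cN=\E[\cL_\eta\circ\cT]=\E[\cT\circ\cL_\eta\circ\cR].
\label{eq:reset}
\end{align}

Loss acts independently on each photon. On $\cH_\la$ this gives $V_\eta=\sum_{0\le m\le\la}\sqrt{b_\eta(m|\la)}\,S_{\la,m}$, where
\begin{align}
b_\eta(m|\la)=\prod_{i=1}^L\binom{\la_i}{m_i}\eta^{m_i}(1-\eta)^{\la_i-m_i}
\end{align}
and $S_{\la,m}:\cH_\la\to\cH_m\otimes\cH_{\la-m}$ is the isometry
\begin{align}
S_{\la,m}\ket{x;\la}=\ket{x;m}_B\otimes\ket{x;\la-m}_E.
\label{eq:split}
\end{align}
Put $\cS_{\la,m}(\rho)=\Tr_E S_{\la,m}\rho S_{\la,m}^\dagger$. Different values of $m$ occupy orthogonal subspaces of $E$, so~\eqref{eq:reset} becomes
\begin{align}
\cN=\E\Big[\sum_{\la,m}b_\eta(m|\la)\;\cT\circ\cS_{\la,m}\circ\cR_\la\Big].
\label{eq:branches}
\end{align}

\subsection{Comparison with a Measure-and-Prepare Channel}

Let $v=(v_1,\dots,v_L)$ be the first $L$ columns of a Haar unitary of size $T$, and define
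\begin{align}
D(n)&=\prod_{i=1}^L\binom{n_i+T-i}{T-i},\\
\Omega_n&=D(n)\,\E_v\big[\proj{v;n}\big].
\end{align}
The next lemma is the main step. Its first part is applied to the lost photons, whose numbers need not be ordered. Its second part is applied to the input.

\begin{lemma}
\label{lem:frame}
(a) For every tuple $n$ of non-negative integers, $\Omega_n\le I$. (b) For every $\phi\in\cW_\la$, $\Omega_\la\phi=\phi$.
\end{lemma}

\begin{IEEEproof}
Let $\phi_0=\phi\in\cH_n$, and obtain $\phi_i$ by contracting the first $i$ factors of $\phi$ with $v_1^{\otimes n_1},\dots,v_i^{\otimes n_i}$. In particular $\phi_L=\ip{v;n}{\phi}$.

Given $v_1,\dots,v_{i-1}$, the vector $v_i$ is uniform on the unit sphere of their orthogonal complement $O_i$, which has dimension $T-i+1$. The conditional mean of $(v_iv_i^\dagger)^{\otimes n_i}$ is the projector $Q_i$ onto $\Sym^{n_i}(O_i)$ divided by its rank (see, e.g.,~\cite{Harrow}). Therefore
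\begin{multline}
\binom{n_i+T-i}{T-i}\,\E\left[\|\phi_i\|^2\,\middle|\,v_1,\dots,v_{i-1}\right]\\
=\|Q_i\phi_{i-1}\|^2\le\|\phi_{i-1}\|^2.
\label{eq:peel}
\end{multline}
Applying this for $i=L,\dots,1$ gives $\bra{\phi}\Omega_n\ket{\phi}\le\|\phi\|^2$, which is (a).

Now let $n=\la$ and $\phi\in\cW_\la$. By~\eqref{eq:tri}, the inner product of $\phi_{i-1}$ with $x_i^{\otimes\la_i}\otimes\dots\otimes x_L^{\otimes\la_L}$ is unchanged when $x_i$ is replaced by its projection onto $O_i$. Such product vectors span the space, so $Q_i\phi_{i-1}=\phi_{i-1}$. Equality then holds in~\eqref{eq:peel} for every $i$, and $\bra{\phi}(I-\Omega_\la)\ket{\phi}=0$. Since $I-\Omega_\la\ge0$, part (b) follows.
\end{IEEEproof}

Consider the map that measures a frame and prepares photons along it,
\begin{align}
\cM_{\la,m}(\rho)=D(\la)\,\E_v\big[\bra{v;\la}\rho\ket{v;\la}\,\proj{v;m}\big].
\end{align}
By Lemma~\ref{lem:frame}(b) it preserves the trace of states on $\cW_\la$. Define the weight
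\begin{align}
w(\la,m)=\log\frac{D(\la)}{D(\la-m)}\ge0 .
\end{align}

\begin{lemma}
\label{lem:dom}
For every reference system $R$ and every state $\rho$ on $R\otimes\cW_\la$,
\begin{align}
(\id\otimes\cS_{\la,m})(\rho)\le2^{w(\la,m)}(\id\otimes\cM_{\la,m})(\rho).
\end{align}
\end{lemma}

\begin{IEEEproof}
It suffices to take $\rho=\proj{\phi}$. Fix $\chi\in R\otimes\cH_m$ and define the scalar
\begin{align}
\beta(v)=\bra{\chi}\big(I_R\otimes\ket{v;m}\bra{v;\la}\big)\ket{\phi}.
\end{align}
Write $\phi=\Omega_\la\phi$ and apply~\eqref{eq:split}. This gives the following identity between vectors of $E$:
\begin{align}
\bra{\chi}S_{\la,m}\ket{\phi}=D(\la)\,\E_v\big[\beta(v)\ket{v;\la-m}\big].
\label{eq:expand}
\end{align}
For a unit vector $e\in\cH_{\la-m}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:frame}(a) yield
\begin{align}
\big|\E_v[\beta(v)\ip{e}{v;\la-m}]\big|^2\le\frac{\E_v|\beta(v)|^2}{D(\la-m)}.
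\end{align}
The squared norm of~\eqref{eq:expand} is thus at most $2^{w(\la,m)}D(\la)\E_v|\beta(v)|^2$. That squared norm equals $\bra{\chi}(\id\otimes\cS_{\la,m})(\rho)\ket{\chi}$, while $D(\la)\E_v|\beta(v)|^2=\bra{\chi}(\id\otimes\cM_{\la,m})(\rho)\ket{\chi}$.
\end{IEEEproof}

\subsection{Recursion over the Blocks}

Fix a protocol with error at most $\eps$. We let each terminal dilate its operations and keep all ancillas, which changes neither the keys nor the eavesdropper's state. Each local step, with its public message, is then described by a single local Kraus operator, and the keys are read by local projective measurements. Let $\rho^f$ be the unnormalized state of the two terminals just before these measurements, when the transcript is $f$. We use the following form of the privacy test~\cite{HHHO,WTB}.

\begin{lemma}
\label{lem:test}
There are operators $0\le Z_f\le I$ on the terminals' systems such that $\sum_f\Tr Z_f\rho^f\ge(1-\eps)^2$, and $\Tr Z_f\sigma\le\frac1d\Tr\sigma$ for every separable $\sigma\ge0$.
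\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:test}.
\end{IEEEproof}

Insert~\eqref{eq:branches} in every block. For fixed $\eta^K=(\eta_1,\dots,\eta_K)$ and labels $s=(\la_k,m_k)_{k\le K}$, let $\rho^{f,s}$ be the resulting branch, including the factors $b_{\eta_k}(m_k|\la_k)$. Then $\rho^f=\E[\sum_s\rho^{f,s}]$, with the expectation over $\eta^K$. Define $\sigma^{f,s}$ in the same way with every $\cS_{\la,m}$ replaced by $\cM_{\la,m}$. The modified blocks are measure-and-prepare channels. Hence each $\sigma^{f,s}$ is separable and $\sum_{f,s}\Tr\sigma^{f,s}=1$.

We claim that
\begin{align}
\rho^{f,s}\le2^{W}\sigma^{f,s},\qquad W=\sum_{k=1}^Kw(\la_k,m_k).
\label{eq:order}
\end{align}
The two processes start from the same state. Completely positive maps preserve the operator order. At block $k$ we first apply the true branch to both sides of the current inequality, and then apply Lemma~\ref{lem:dom} to the right side. This introduces the factor $2^{w(\la_k,m_k)}$, and~\eqref{eq:order} follows by induction.

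Regard $\Tr\rho^{f,s}$ as the conditional law of $(f,s)$ given $\eta^K$. In Lemma~\ref{lem:test}, use~\eqref{eq:order} on the branches with $W\le\log d-K\delta$, and $Z_f\le I$ on the others. For every $\delta>0$ we obtain
\begin{align}
(1-\eps)^2\le\Pr(W>\log d-K\delta)+2^{-K\delta}.
\label{eq:spectrum}
\end{align}

We need two facts about this law. First, $\E[\sum_i\la_{k,i}]$ is the mean photon number of the $k$th input. Second, conditioned on $\la_k$ and on $(\eta_j,\la_j,m_j)_{j<k}$, the variable $\eta_k$ has its prior law, and $m_k$ then has law $b_{\eta_k}(\cdot|\la_k)$. The second fact holds because neither the $k$th input nor $\cR_\la$ depends on $\eta_k$, and $\cT\circ\cS_{\la,m}$ preserves the trace.

\subsection{Evaluation of the Bound}

\begin{lemma}
\label{lem:r}
Each $r_j$ is non-decreasing and concave. Moreover, for $\eta<1$ and every $\la$,
\begin{align}
\sum_mb_\eta(m|\la)\,2^{w(\la,m)}\le(1-\eta)^{-\kappa}.
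\label{eq:moment}
\end{align}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:r}.
\end{IEEEproof}

Under the power constraint, the numbers $N_i=\frac1K\sum_k\E[\la_{k,i}]$ sum to at most $TP$. By~\eqref{eq:r} and Jensen's inequality,
\begin{align}
\E[W]&=\sum_{k=1}^K\sum_{i=1}^L\E[r_{T-i}(\la_{k,i})]\notag\\
&\le K\sum_{i=1}^Lr_{T-i}(N_i)\le KT\,R^+(P).
\end{align}
Since $W\ge0$, Markov's inequality and~\eqref{eq:spectrum} give, when $\log d>K\delta$,
\begin{align}
\big((1-\eps)^2-2^{-K\delta}\big)(\log d-K\delta)\le KT\,R^+(P).
\end{align}
Letting $K\to\infty$ with $\eps\to0$, and then $\delta\to0$, proves~\eqref{eq:ub}.

For the strong converse we may assume $\gamma<\infty$. Put $\Theta=-\kappa\sum_k\log(1-\eta_k)$. Applying~\eqref{eq:moment} to the blocks $k=K,\dots,1$ in turn gives $\E[2^{W-\Theta}]\le1$, and hence $\Pr(W>\Theta+K\delta)\le2^{-K\delta}$. If $\log d\ge K(\kappa\gamma+3\delta)$, then~\eqref{eq:spectrum} implies
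\begin{align}
(1-\eps)^2\le\Pr\big(\Theta>K(\kappa\gamma+\delta)\big)+2\cdot2^{-K\delta}.
\end{align}
The right side tends to zero by the law of large numbers. Theorem~\ref{thm:ub} follows.

\section{Proof of Theorem~\ref{thm:lb}}
\label{sec:lb}

We use the hashing inequality of Devetak and Winter~\cite{DW}. From many copies of a finite-dimensional state $\omega_{AB}$, maximally entangled qubit pairs can be distilled with vanishing error, using messages from $B$ to $A$ only, at any rate below
\begin{align}
H(A)_\omega-H(AB)_\omega.
\label{eq:hash}
\end{align}
The distilled state is nearly pure, so measuring it gives a key that is secret from the environment and the transcript.

\subsection{Training and Randomness Sharing}

Fix $N>0$ and a cutoff $n_0$. Let $\varphi$ be the unit vector proportional to
\begin{align}
\sum_{n=0}^{n_0}\Big(\frac{N}{N+1}\Big)^{n/2}\ket{n}\ket{n},
\end{align}
and let $\rho_\eta$ be the state obtained when its second half suffers loss with transmissivity $\eta$.

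Let $J=\min(M,T-1)$ and $j_t=\min(t-1,J)$, so that $\sum_{t=1}^Tj_t=\kappa$. In slot $t$, terminal $A$ sends halves of fresh copies of $\varphi$ on modes $1,\dots,j_t$. If $t\le J$, it also sends on mode $t$ a coherent state of amplitude
\begin{align}
a_t=a^{J+1-t},
\end{align}
where $a$ is large. All other modes are in the vacuum. We set $a_t=0$ for $t>J$.

Let $u_1,\dots,u_M$ be the columns of $U$. At the start of slot $t$, terminal $B$ has orthonormal estimates $\hat u_1,\dots,\hat u_{j_t}$. It stores the modes of slot $t$ along these vectors. If $t\le J$, it measures the modes in their orthogonal complement by heterodyne detection. The outcome is a vector $y_t$ in that complement, and $B$ sets $\hat u_t=y_t/\|y_t\|$. The first slot also gives the estimate $\hat\eta=\|y_1\|^2/a_1^2$.

\subsection{Quantization}

Choose a grid $0=q_0<q_1<\dots<q_S<1$ such that $q_1,\dots,q_S$ are not atoms of the law of $\eta$. Let $q(x)$ be the largest grid point not exceeding $x$. Terminal $B$ attenuates each stored mode with transmissivity $q(\hat\eta)/\hat\eta$ and announces $q(\hat\eta)$. It then tests whether each stored mode has at most $n_0$ photons, and replaces it by the vacuum if not. Both terminals keep the announced value, and $B$ discards its other measurement records.

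Each block now yields an independent copy of a state $\omega_a$, whose dimension is finite and does not depend on $a$.

\begin{lemma}
\label{lem:conv}
As $a\to\infty$, the state $\omega_a$ converges to
\begin{align}
\omega=\sum_{\ell=0}^S\Pr\big(q(\eta)=q_\ell\big)\,\proj{\ell\ell}\otimes\rho_{q_\ell}^{\otimes\kappa}.
\end{align}
\end{lemma}

\begin{IEEEproof}
By dominated convergence we may fix $(\eta,U)$ with $\eta\notin\{q_1,\dots,q_S\}$. We have $y_1=\sqrt\eta\,a_1u_1+z_1$ with $z_1$ standard complex Gaussian, so $\hat\eta\to\eta$ in probability. If $\eta=0$, then with probability tending to one $B$ announces $q_0$ and attenuates everything to the vacuum, as required. Assume now that $\eta>0$.

Write $O_p(c)$ for a random quantity whose ratio to $c$ is bounded in probability as $a\to\infty$. We show by induction that after slot $t$:
\begin{enumerate}
\item[(i)] $\|\hat u_i-u_i\|=O_p(1/a_i)$ for $i\le\min(t,J)$;
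\item[(ii)] the joint state of $y_1$ and the pairs stored so far, before attenuation, is within trace distance $o(1)$ of the product of the law of $y_1$ and copies of $\rho_\eta$.
\end{enumerate}
Both statements hold for $t=1$.

Let $t\ge2$. Complete $\hat u_1,\dots,\hat u_{j_t}$ to a unitary matrix $\hat U$. The action of $B$ does not depend on the completion, so for the analysis we choose the one closest to $U$. By (i) and the smoothness of Gram--Schmidt orthogonalization near $U$, we have $\|\hat U-U\|=O_p(1/a_{j_t})$. Since $a_t/a_{j_t}\to0$,
\begin{align}
\hat U^\dagger U\to I,\qquad a_t\|\hat U^\dagger U-I\|\to0
\label{eq:leak}
\end{align}
in probability. The second limit says that the pilot does not leak into the stored modes.

Let $\theta_t$ be the state $\rho_\eta^{\otimes j_t}$ padded with $M-j_t$ vacuum modes. It does not depend on $a$. Condition on the earlier outcomes. The state of slot $t$ and of the corresponding systems at $A$ is then independent of the pairs stored earlier. In the basis $\hat U$ it is obtained from $\theta_t$ by the rotation $\Gamma(\hat U^\dagger U)$, followed for $t\le J$ by a displacement by $\sqrt\eta\,a_t\hat U^\dagger Ue_t$, where $e_t$ is the $t$th coordinate vector.

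Compare this with $\theta_t$ displaced by $\sqrt\eta\,a_te_t$, or with $\theta_t$ itself if $t>J$. The common displacement does not affect the trace distance. Rotations and displacements are strongly continuous, so by~\eqref{eq:leak} the distance tends to zero in probability, and hence in mean. In the comparison state the stored pairs are exactly in $\rho_\eta^{\otimes j_t}$. This proves (ii). For $t\le J$, the heterodyne outcome in the comparison state is $\sqrt\eta\,a_te_t$ plus standard Gaussian noise on the measured modes. It follows that
\begin{align}
y_t=\sqrt\eta\,a_t\hat Ue_t+O_p(1),
\end{align}
and therefore $\hat u_t=\hat Ue_t+O_p(1/a_t)=u_t+O_p(1/a_t)$. This proves (i).

Finally, $q(\hat\eta)=q(\eta)$ with probability tending to one, and the added transmissivity converges in probability to $q(\eta)/\eta$. The output of a loss channel is continuous in its transmissivity. By (ii) the stored pairs converge to $\rho_{q(\eta)}^{\otimes\kappa}$, which the cutoff leaves unchanged.
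\end{IEEEproof}

\subsection{Secret-Key Generation}

Entropy is continuous in finite dimensions. By Lemma~\ref{lem:conv}, any rate per block below $H(A)_\omega-H(AB)_\omega$ is achieved with a finite $a$, and hence with finite power.

Let $g(x)=(x+1)\log(x+1)-x\log x$, the largest entropy of a mode with mean photon number at most $x$. The entropy of $\rho_q$ equals that of the lost mode, so it is at most $g((1-q)N)$. The entropy $H_{n_0}$ of either half of $\varphi$ tends to $g(N)$ as $n_0\to\infty$. We have
\begin{align}
H(A)_\omega-H(AB)_\omega\ge\kappa\,\E\big[H_{n_0}-g\big((1-q(\eta))N\big)\big].
\end{align}
Letting $n_0\to\infty$ and then $N\to\infty$, the right side tends to $\kappa\,\E[-\log(1-q(\eta))]$. As the grid becomes dense in $[0,1]$, this tends to $\kappa\gamma$ by Fatou's lemma. Dividing by $T$ proves Theorem~\ref{thm:lb}.

\section{Proof of Theorem~\ref{thm:finite}}
\label{sec:finite}

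Terminal $A$ prepares a maximally entangled state of two copies of $\Sym^n(\C^T)$ and sends one copy on the first mode. Terminal $B$ counts the photons in the block and announces their number $m$, which is binomial given $\eta$.

Mode mixing sends a vector $\phi\in\Sym^m(\C^T)$ of the first mode to
\begin{align}
u_1^{\otimes m}\otimes\phi\in\Sym^m(\C^M)\otimes\Sym^m(\C^T).
\end{align}
This tensor product is a fixed subspace of the $m$-photon space $\Sym^m(\C^M\otimes\C^T)$. Terminal $B$ discards its first factor, which removes all dependence on $U$. Given $m$, the remaining state is the result of applying the isometry~\eqref{eq:split} to the transmitted half and tracing out $E$. It does not depend on $\eta$.

The marginal of this state at $A$ is maximally mixed in dimension $\binom{n+T-1}{T-1}$. The state is purified by $\Sym^{n-m}(\C^T)$, so its rank is at most $\binom{n-m+T-1}{T-1}$. Averaging~\eqref{eq:hash} over $m$ gives at least $r_{T-1}(n)$ pairs per block. Time sharing between $n=\lfloor TP\rfloor$ and $n=\lceil TP\rceil$ completes the proof.

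\section{Conclusion}

We determined the secret-key and two-way quantum capacities of a lossy optical link with unknown mode mixing and unknown transmissivity. With unlimited power, the missing reference costs the $i$th mode exactly $\min(i,T)$ slots per block. Separate training and randomness sharing attain this cost, and no adaptive quantum protocol can reduce it.

Three cases remain open. For $M\ge2$ and $T\ge3$ we have shown that the bounds meet only in the high-power limit. Our converse requires the same loss on all modes. It also requires uniform mixing, so it does not give the capacity of the loss-dephasing channel with a non-uniform phase.

\appendices

\section{Proof of Lemma~\ref{lem:test}}
\label{app:test}

For transcript $f$, the terminals and the channel environments are in a pure state $\psi_f$, with $\sum_f\|\psi_f\|^2=1$. Let $\{A_x\}$ and $\{B_x\}$ be the projectors that read the keys; they may depend on $f$. Dephasing the transcript does not increase trace distance, so we may take the ideal state of the eavesdropper to be $\sum_f\proj{f}\otimes\tau_f$. Let $\xi_f$ purify $\tau_f$, so that $\sum_f\|\xi_f\|^2=1$.

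The fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ between the actual and ideal states is at least $1-\eps$. Thus
\begin{align}
\frac1{\sqrt d}\sum_{f,x}F(\rho_E^{f,x},\tau_f)\ge1-\eps,
\end{align}
where $\rho_E^{f,x}$ is the marginal of $(A_x\otimes B_x)\psi_f$ on the environments. By Uhlmann's theorem, each fidelity equals $\bra{\xi_f}Y_{f,x}(A_x\otimes B_x)\ket{\psi_f}$ for some contraction $Y_{f,x}$ from the terminals' systems to the purifying system. Define
\begin{align}
Y_f=\frac1{\sqrt d}\sum_xY_{f,x}(A_x\otimes B_x),\qquad Z_f=Y_f^\dagger Y_f.
\end{align}
Then $\sum_f\bra{\xi_f}Y_f\ket{\psi_f}\ge1-\eps$. By the Cauchy--Schwarz inequality, $\sum_f\Tr Z_f\rho^f=\sum_f\|Y_f\psi_f\|^2\ge(1-\eps)^2$.

For any vector $\phi$ we have $\|Y_f\phi\|\le d^{-1/2}\sum_x\|(A_x\otimes B_x)\phi\|\le\|\phi\|$, so $Z_f\le I$. For a product vector,
\begin{align}
\|Y_f(\alpha\otimes\beta)\|\le\frac1{\sqrt d}\sum_x\|A_x\alpha\|\,\|B_x\beta\|\le\frac{\|\alpha\|\,\|\beta\|}{\sqrt d}.
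\end{align}
The bound for separable operators follows by linearity and continuity.

\section{Proof of Lemma~\ref{lem:r}}
\label{app:r}

Fix $\eta$, put $p=1-\eta$, and let $\nu=n-m$, which is binomial with parameters $(n,p)$. For $p>0$,
\begin{align}
\E\left[\frac{\binom{n+j}{j}}{\binom{\nu+j}{j}}\right]
=\sum_{\nu=0}^n\binom{n+j}{\nu+j}p^\nu(1-p)^{n-\nu}\le p^{-j}.
\end{align}
Multiplying these bounds over the modes, with $n=\la_i$ and $j=T-i$, gives~\eqref{eq:moment}.

For integer $n$, the quantity $r_j(n)\ln2$ is the average over $\eta$ of $\sum_{c=1}^j\{\ln(n+c)-\E\ln(\nu+c)\}$. It suffices to show that each summand is non-decreasing and concave in $n$. This is clear for $p=0$, so let $p>0$. Frullani's integral, after the substitution $y=1-e^{-t}$, reads
\begin{align}
\ln\frac{n+c}{c}=\int_0^1\big(1-(1-y)^n\big)\,\zeta(y)\,\frac{dy}{y},
\end{align}
where $\zeta(y)=y(1-y)^{c-1}/(-\ln(1-y))$. The function $\zeta$ is non-negative and decreasing on $(0,1)$, and we set $\zeta(y)=0$ for $y\ge1$. Using $\E[(1-y)^\nu]=(1-py)^n$ and rescaling $y$, we obtain
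\begin{multline}
\ln(n+c)-\E\ln(\nu+c)\\
=\int_0^1\big(1-(1-y)^n\big)\big(\zeta(y)-\zeta(y/p)\big)\frac{dy}{y}.
\end{multline}
The second factor is non-negative, and the first is increasing and concave in $n$. Averaging and linear interpolation preserve both properties.

\begin{thebibliography}{99}

\bibitem{PGBL} S.~Pirandola, R.~Garc\'ia-Patr\'on, S.~L. Braunstein, and S.~Lloyd, ``Direct and reverse secret-key capacities of a quantum channel,'' \emph{Phys. Rev. Lett.}, vol.~102, 050503, 2009.

\bibitem{PLOB} S.~Pirandola, R.~Laurenza, C.~Ottaviani, and L.~Banchi, ``Fundamental limits of repeaterless quantum communications,'' \emph{Nat. Commun.}, vol.~8, 15043, 2017.

\bibitem{Qi} B.~Qi, P.~Lougovski, R.~Pooser, W.~Grice, and M.~Bobrek, ``Generating the local oscillator `locally' in continuous-variable quantum key distribution based on coherent detection,'' \emph{Phys. Rev. X}, vol.~5, 041009, 2015.

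\bibitem{Soh} D.~B.~S. Soh \emph{et al.}, ``Self-referenced continuous-variable quantum key distribution protocol,'' \emph{Phys. Rev. X}, vol.~5, 041010, 2015.

\bibitem{Boileau} J.-C. Boileau, D.~Gottesman, R.~Laflamme, D.~Poulin, and R.~W. Spekkens, ``Robust polarization-based quantum key distribution over a collective-noise channel,'' \emph{Phys. Rev. Lett.}, vol.~92, 017901, 2004.

\bibitem{BRS} S.~D. Bartlett, T.~Rudolph, and R.~W. Spekkens, ``Reference frames, superselection rules, and quantum information,'' \emph{Rev. Mod. Phys.}, vol.~79, pp.~555--609, 2007.

\bibitem{LamiWilde} L.~Lami and M.~M. Wilde, ``Exact solution for the quantum and private capacities of bosonic dephasing channels,'' \emph{Nat. Photon.}, vol.~17, pp.~525--530, 2023.

\bibitem{Leviant} P.~Leviant, Q.~Xu, L.~Jiang, and S.~Rosenblum, ``Quantum capacity and codes for the bosonic loss-dephasing channel,'' \emph{Quantum}, vol.~6, 821, 2022.

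\bibitem{Mele} F.~A. Mele, F.~Salek, V.~Giovannetti, and L.~Lami, ``Quantum communication on the bosonic loss-dephasing channel,'' \emph{Phys. Rev. A}, vol.~110, 012460, 2024.

\bibitem{Fanizza} M.~Fanizza, M.~Rosati, M.~Skotiniotis, J.~Calsamiglia, and V.~Giovannetti, ``Squeezing-enhanced communication without a phase reference,'' \emph{Quantum}, vol.~5, 608, 2021.

\bibitem{Zhuang} Q.~Zhuang, ``Quantum-enabled communication without a phase reference,'' \emph{Phys. Rev. Lett.}, vol.~126, 060502, 2021.

\bibitem{Khisti} A.~Khisti, ``Secret-key agreement capacity over reciprocal fading channels: A separation approach,'' arXiv:1211.1660, 2012.

\bibitem{ZhengTse} L.~Zheng and D.~N.~C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, pp.~359--383, 2002.

\bibitem{Maurer} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~733--742, 1993.

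\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography. I. Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~1121--1132, 1993.

\bibitem{Pirandola26} S.~Pirandola, ``Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels,'' arXiv:2610.06832, 2026.

\bibitem{Falco} A.~Falco, F.~A. Mele, L.~Lami, and V.~Giovannetti, ``Energy-constrained two-way capacities of the pure-loss channel,'' arXiv:2610.12365, 2026.

\bibitem{ArqandSmith} A.~Arqand and G.~Smith, ``No advantage from classical assistance for energy-constrained bosonic dephasing channels,'' arXiv:2610.13854, 2026.

\bibitem{PS26} S.~Pirandola and G.~Spedalieri, ``Finite-energy two-way assisted capacities: Exact formulas for multimode loss and fading,'' arXiv:2610.18731, 2026.

\bibitem{Catalano} G.~Catalano, M.~Fanizza, F.~A. Mele, G.~De~Palma, and V.~Giovannetti, ``Convex combinations of bosonic pure-loss channels,'' arXiv:2604.26874, 2026.

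\bibitem{HHHO} K.~Horodecki, M.~Horodecki, P.~Horodecki, and J.~Oppenheim, ``General paradigm for distilling classical key from quantum states,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~1898--1929, 2009.

\bibitem{WTB} M.~M. Wilde, M.~Tomamichel, and M.~Berta, ``Converse bounds for private communication over quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~1792--1817, 2017.

\bibitem{CMH} M.~Christandl and A.~M\"uller-Hermes, ``Relative entropy bounds on quantum, private and repeater capacities,'' \emph{Commun. Math. Phys.}, vol.~353, pp.~821--852, 2017.

\bibitem{Lapidoth} A.~Lapidoth, ``On the high-SNR capacity of noncoherent networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~3025--3036, 2005.

\bibitem{MH} T.~L. Marzetta and B.~M. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, pp.~139--157, 1999.

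\bibitem{GW} R.~Goodman and N.~R. Wallach, \emph{Symmetry, Representations, and Invariants}. Springer, 2009.

\bibitem{Harrow} A.~W. Harrow, ``The church of the symmetric subspace,'' arXiv:1308.6595, 2013.

\bibitem{DW} I.~Devetak and A.~Winter, ``Distillation of secret key and entanglement from quantum states,'' \emph{Proc. R. Soc. A}, vol.~461, pp.~207--235, 2005.

\end{thebibliography}

\end{document}
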